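\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\cZ{\mathcal Z}
\newcommand\cY{\mathcal Y}
\newcommand\cX{\mathcal X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[A complete bilipschitz invariant]{A complete bilipschitz invariant for generic lamplighter-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasi-isometric equivalence, bilipschitz equivalence, amenable groups, scaling group, relation module}

\begin{document}

\begin{abstract}
We give a condition on the cycles in the Cayley graph of an amenable group $G$ which forces every quasi-isometry from $G$ to a group $H$ to multiply volume by a constant depending only on $G$ and $H$. This constant is a complete bilipschitz invariant within the quasi-isometry class of $G$. The condition is generic in a Polish space of amenable groups which contains every lamplighter group with finite lamps over an infinite amenable base. For a generic (locally finite)-by-cyclic group, the bilipschitz classes in its quasi-isometry class are parametrized by the positive rational numbers. No description of the quasi-isometries is needed.
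\end{abstract}

\maketitle

\section{Introduction}
This paper determines, for a large class of amenable groups $G$, exactly when two groups quasi-isometric to $G$ are bilipschitz equivalent. Unless they are described as subgroups or kernels, all groups are finitely generated and carry word metrics. The two equivalences were first separated by Dymarz \cite{Dy} using lamplighter groups, and finitely presented examples followed.

\begin{theorem}[Dymarz, Peng and Taback \cite{DPT}]\label{thm:dpt}
For every $n$ some amenable group of type $F_n$ has a finite index subgroup to which it is not bilipschitz equivalent.
\end{theorem}

The proofs in \cite{Dy,DPT} start from a description of all quasi-isometries of the group and then compute their effect on volume. We instead find a quantity which every quasi-isometry must conserve: the number of linearly independent long cycles in a finite set.

Fix a Cayley graph of $G$ and a field $k$. Let $\cZ$ be the space of finitely supported $1$-cycles with coefficients in $k$, and let $\cZ_s$ be the subspace spanned by the closed paths of length at most $s$. We use two properties.
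\begin{enumerate}
\item $G$ \emph{has cuts} if for every $s$ there is a finitely supported integer $1$-cochain which vanishes on all closed paths of length at most $s$, but not on all closed paths.
\item $G$ \emph{has gaps} over $k$ if for every $L$ there is an $s\geq 1$ with $\cZ_{Ls}=\cZ_s$.
\end{enumerate}
For finite $F\subset G$ let $\partial F$ be the set of points of $F$ with a neighbor outside $F$. Following Genevois and Tessera \cite{GT1}, a quasi-isometry $f:G\to H$ is \emph{quasi-$\kappa$-to-one} if for some $C$ and all finite $F\subset H$
$$\big|\,|f^{-1}(F)|-\kappa|F|\,\big|\leq C|\partial F|.$$
It is \emph{measure-scaling} if this holds for some $\kappa>0$. The values of $\kappa$ attained by self quasi-isometries form the \emph{scaling group} $\mathrm{Sc}(G)$.

\begin{theorem}\label{thm:main}
Let $G$ be an amenable group which has cuts, and has gaps over some field. To each group $H$ quasi-isometric to $G$ one can assign a number $v(H)>0$, with $v(G)=1$, so that every quasi-isometry $H_1\to H_2$ between two such groups is quasi-$\kappa$-to-one for $\kappa=v(H_2)/v(H_1)$.

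In particular $H_1$ and $H_2$ are bilipschitz equivalent if and only if $v(H_1)=v(H_2)$. In that case every quasi-isometry between them is a bounded distance from a bilipschitz equivalence.
\end{theorem}

Thus every such $H$ has trivial scaling group and is not bilipschitz equivalent to any proper finite index subgroup. The groups $H\times\Z/n$ lie in pairwise distinct bilipschitz classes.

Lamplighter groups with finite lamps have cuts. Once a group has cuts, an arbitrarily small perturbation in the space of marked groups produces gaps.

\begin{theorem}\label{thm:generic}
The amenable marked groups on $n$ generators which have cuts form a Polish space. Those with gaps over $\F_2$ form a dense $G_\delta$ subset, and so a generic group in this space satisfies the conclusion of Theorem \ref{thm:main}.
\end{theorem}

The proof also gives the following.

\begin{corollary}\label{cor:quotient}
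Every infinite amenable group is a quotient, with locally finite kernel, of a group satisfying the hypotheses of Theorem \ref{thm:main}. In particular there are torsion groups satisfying them.
\end{corollary}

For the closest relatives of the groups in \cite{Dy} we also find the range of $v$. Let $\cX_n$ be the space of groups marked by $(t,a_1,\ldots,a_n)$ such that $t\mapsto 1$, $a_i\mapsto 0$ defines a homomorphism $h$ onto $\Z$ with infinite locally finite kernel.

\begin{theorem}\label{thm:rational}
For $G$ in a dense $G_\delta$ subset of $\cX_n$, the invariant $v$ is a bijection from the set of bilipschitz classes of groups quasi-isometric to $G$ onto $\Q_{>0}$.
\end{theorem}

For groups, a bilipschitz equivalence is the same thing as a bijective quasi-isometry. Whyte \cite[Theorems A and C]{W} proved that a quasi-isometry between connected graphs of bounded degree is a bounded distance from a bijection if and only if it is quasi-one-to-one; this formulation is from \cite[Section 4]{GT1}. The condition is automatic for nonamenable graphs. Burago and Kleiner \cite{BK} and McMullen \cite{M} found separated nets in the plane which are not bilipschitz equivalent. After \cite{Dy,DPT}, Genevois and Tessera \cite{GT1,GT2} showed that lamplighter groups over one-ended finitely presented amenable groups have trivial scaling group. Related families are treated by Dumoncel \cite{Du}. These results again rest on structure theorems for quasi-isometries. Burago \cite{Bu} has recently used Pansu differentiation and cohomology rings to give nilpotent groups which are commensurable but not bilipschitz equivalent.

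Genevois and Tessera ask whether quasi-isometric amenable groups can fail to be measure-scaling quasi-isometric, or can have different scaling groups \cite[Section 7]{GT1}. Theorem \ref{thm:main} shows that neither happens for groups with cuts and gaps. We do not settle these questions for all amenable groups. Moreover a group with cuts is never finitely presented, so our results do not contain Theorem \ref{thm:dpt} or the theorem of \cite{Bu}.

Several ingredients have earlier sources. Bowditch \cite{Bo} observed that a quasi-isometry preserves, up to a bounded factor, the scales at which new relations appear. Having gaps is a homological weakening of being lacunary presented, a property studied by Cornulier and Le Boudec \cite{CL}. Amenable groups with that property were constructed by Olshanskii, Osin and Sapir \cite{OOS}. Measuring modules by their dimension on F\o lner sets is a standard device, see Elek \cite{E}. Our conserved quantity is analogous to the characteristic classes in uniformly finite homology used by Block and Weinberger \cite{BW}.

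\section{Groups and geometry}\label{sec:groups}

\subsection{Marked groups and cycles}
A group marked by a finite set $S$ is a quotient $G=F_S/R$ of the free group on $S$. Its Cayley graph has one oriented edge from $g$ to $ga$ for each $g\in G$ and $a\in S$. We call $g$ the origin of this edge. Paths may cross edges in either direction.

Two marked groups are close if they have the same relators up to a large length. This makes the set of $S$-marked groups a compact metrizable space, in which any property witnessed by a finite ball of the labelled Cayley graph is open.

Let $R_s$ be the normal closure in $F_S$ of the words of $R$ of length at most $s$. Reading a relator as a closed path based at $1$ gives a homomorphism $R\to\cZ$ which sends $R_s$ into $\cZ_s$. The group is \emph{lacunary presented} if for every $L$ there is an $s\geq1$ with $R_{Ls}=R_s$. Such a group has gaps over every field.

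In both definitions $s$ may be taken arbitrarily large: apply the definition with $ML$ in place of $L$ and replace $s$ by $Ms$.

\subsection{Groups with cuts}
The \emph{$s$-components} of a subset of $G$ are the classes of points that can be joined inside the subset by steps of length at most $s$. The group has asymptotic dimension at most one if for every $s$ it can be colored with two colors so that the $s$-components of each color have uniformly bounded diameter.

\begin{lemma}\label{lem:components}
Let $G'\to G$ be a surjection with locally finite kernel $N$, and let $D\subset G$ be finite. For each $s$, the $s$-components of the preimages of the sets $gD$, $g\in G$, have uniformly bounded diameter.
\end{lemma}

\begin{proof}
By left translation we may assume $g=1$. Choose a lift $\tilde d$ of each $d\in D$. Every point of the preimage is uniquely $n\tilde d$ with $n\in N$. A step of length at most $s$ multiplies $n$ on the right by an element $\tilde d_1w\tilde d_2^{-1}\in N$ with $|w|\leq s$. There are finitely many such elements, so they generate a finite group.
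\end{proof}

\begin{proposition}\label{prop:cuts}
The following groups have cuts.
\begin{enumerate}
\item The lamplighter group $A\wr B$, where $A$ is finite and nontrivial and $B$ is infinite, generated by $A\setminus\{1\}$ and generators of $B$.
\item Every amenable group of asymptotic dimension one which is not virtually cyclic. This includes every group in $\cX_n$.
\item Every $S$-marked group $G'$ which maps, respecting the marking and with locally finite kernel, onto an $S$-marked group $G$ with cuts.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $s\geq 1$.

(1) Let $\chi:A\wr B\to\{0,1\}$ record whether the lamp at $1\in B$ is lit. Let $\zeta$ agree with the coboundary $d\chi$ on the edges along which all lamps outside the $s$-ball of $B$ are unlit, and let it vanish elsewhere. The lamplighter stands at $1$ along any edge where $d\chi\neq0$, so $\zeta$ has finite support. A closed path of length at most $s$ meeting this support changes no lamp outside the $s$-ball. Hence $\zeta=d\chi$ along it, and $\zeta$ sums to zero. Now take $1\neq a\in A$ and $b\in B$ with $|b|>s$. The commutator of $a$ and $bab^{-1}$ is a closed path which switches the lamp at $1$ twice, once with the lamp at $b$ unlit and once with it lit. On this path $\zeta$ sums to $\pm1$.

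(2) Choose a coloring at scale $s$ and call the $s$-components of the two colors \emph{pieces}. Let $\mathcal N$ be the simplicial graph whose vertices are the pieces, two being adjacent when an edge of the Cayley graph joins them. The pieces are uniformly bounded, so $\mathcal N$ is quasi-isometric to $G$. A group quasi-isometric to a tree is virtually free \cite[Chapter 7]{GH}, and an amenable virtually free group is virtually cyclic. Therefore $\mathcal N$ contains an embedded circuit $U_1,U_2,\ldots,U_m$.

Let $\zeta$ count, with sign, the crossings from $U_1$ to $U_2$. It has finite support. A path of length at most $s$ meets at most one piece of each color. So $\zeta$ sums to zero on it whenever its endpoints lie in the same piece, and in particular when it is closed. Lift each edge of the circuit to an edge of the Cayley graph. In each $U_i$, join the two resulting endpoints by a chain of geodesics of length at most $s$ with endpoints in $U_i$. On the closed path so obtained $\zeta$ sums to $1$.

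For $G\in\cX_n$, color $g$ by the parity of $\lfloor h(g)/M\rfloor$, where $M>s$ is an integer. Each $s$-component lies over an interval of length $M$, so Lemma \ref{lem:components} applies. The group is not virtually cyclic because it has an infinite locally finite subgroup.

(3) Let $\zeta$ be a cochain on $G$ as in the definition of cuts, and let $\zeta'$ be its pullback to $G'$. Then $\zeta'$ vanishes on closed paths of length at most $s$. Sort the edges in its support according to the $s$-components of the set of their origins. By Lemma \ref{lem:components} this writes $\zeta'$ as a sum of cochains $\zeta_i$ with finite disjoint supports. A closed path of length at most $s$ meets at most one of these supports, so every $\zeta_i$ vanishes on it. Let $\gamma$ be a closed path with $\zeta(\gamma)\neq0$. The kernel is torsion, so some power of $\gamma$ lifts to a closed path. The sum of $\zeta'$ on this lift is nonzero, hence so is the sum of some $\zeta_i$.
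\end{proof}

By (2), Theorem \ref{thm:main} applies to every lacunary presented amenable group of asymptotic dimension one that is not virtually cyclic.

Neither hypothesis of Theorem \ref{thm:main} can be dropped. The group $\Z$ has gaps and is isomorphic to its subgroup of index two. The group $\Z/2\wr\Z=\F_2[t^{\pm1}]\rtimes\Z$ has cuts and is isomorphic to its subgroup $(1+t)\F_2[t^{\pm1}]\rtimes\Z$ of index two.

\subsection{Producing gaps}

\begin{proposition}\label{prop:baire}
Let $\cY$ be a $G_\delta$ set of $S$-marked groups. Suppose that $\cY$ contains every $S$-marked group which maps onto a member of $\cY$, respecting the marking and with locally finite kernel. Then the groups with gaps over $\F_2$ form a dense $G_\delta$ subset of $\cY$.
\end{proposition}

\begin{proof}
For an integer $L\geq1$ let $\mathcal U_L$ be the set of groups in $\cY$ for which $\cZ_{Ls}=\cZ_s$ over $\F_2$ for some $s\geq 1$. This equality says that each of the finitely many closed paths of length at most $Ls$ based at $1$ is a finite sum of closed paths of length at most $s$. It is witnessed by a finite ball, so $\mathcal U_L$ is open. By the Baire category theorem it suffices to prove that $\mathcal U_L$ is dense.

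Let $G=F_S/R\in\cY$ and let $s$ be large. For a group $M$ write $M^2$ for the subgroup generated by all squares, so that $M/M^2$ is abelian of exponent at most two. Define a decreasing sequence of normal subgroups of $F_S$ by
$$R^{(0)}=R,\qquad R^{(j+1)}=(R^{(j)})^2R_s.$$
The group $R/R^{(j)}$ is an iterated extension of abelian groups of exponent at most two, so it is locally finite. Thus $G_j=F_S/R^{(j)}$ lies in $\cY$. Since $R_s\subset R^{(j)}\subset R$, the groups $G_j$ and $G$ have the same relators of length at most $s$.

There are finitely many words of length at most $Ls$. So for some $j$ every such word in $R^{(j)}$ also lies in $R^{(j+1)}$. The homomorphism from $R^{(j)}$ to the cycle space of $G_j$ over $\F_2$ kills squares and sends $R_s$ into $\cZ_s$. Hence $\cZ_{Ls}=\cZ_s$ for $G_j$. As $s$ was arbitrary, $G$ is a limit of points of $\mathcal U_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic} and Corollary \ref{cor:quotient}]
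A finite ball witnesses the existence of a finite set with $|\partial F|<\epsilon|F|$. A finite ball also witnesses the existence of a cochain and a closed path as in the definition of cuts at a given scale $s$. So the amenable groups with cuts form a $G_\delta$ set $\cY$, which is therefore Polish. By Proposition \ref{prop:cuts}(3) and the stability of amenability under extensions, Proposition \ref{prop:baire} applies to $\cY$. This proves the theorem.

Let $B$ be infinite and amenable, and let $S$ consist of generators of $B$ and one further letter which is trivial in $B$. Let $\cY_B\subset\cY$ consist of the groups mapping onto $B$, respecting the marking and with locally finite kernel. Mapping onto $B$ is a closed condition. For each finite set of relators of $B$, the condition that they generate a finite subgroup is open. So $\cY_B$ is a $G_\delta$ set. It contains $\Z/2\wr B$ by Proposition \ref{prop:cuts}(1), and Proposition \ref{prop:baire} applies to it. This gives the required extension of $B$. If $B$ is an infinite amenable torsion group, such as the first Grigorchuk group \cite{G}, then the extension is a torsion group.
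\end{proof}

{\em Sketch of the proof of Theorem \ref{thm:main}.}
In Section \ref{sec:folner} we show that the cycles in a finite set $F$ span a subspace of $\cZ/\cZ_s$ of dimension $b_G(s)|F|+O(|\partial F|)$. Cuts make the density $b_G(s)$ positive. In Section \ref{sec:qi} we show that a quasi-isometry preserves this dimension up to a bounded change of scale, and inside a gap the change of scale has no effect. The quasi-isometry must therefore multiply volume by the ratio of the two densities.

\section{Cycles and F\o lner sets}\label{sec:folner}

Throughout this section $G$ is amenable and $k$ is any field. A \emph{F\o lner sequence} is a sequence of nonempty finite sets $\Phi_n$ with $|\partial\Phi_n|/|\Phi_n|\to0$. We write $N_rF$ for the $r$-neighborhood of $F$. The constants in the notation $O(|\partial F|)$ never depend on $F$. For fixed $r$ there are $O(|\partial F|)$ points within distance $r$ of both $F$ and its complement.

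Let $k[G]^a$ be the space of finitely supported functions $G\to k^a$, with $G$ acting by left translation. For a subspace $V$, let $V(F)$ consist of the elements of $V$ supported in $F$. Adding a point to $F$ increases $\dim V(F)$ by at most $a$, so
\begin{equation}\label{eq:nbhd}
\dim V(N_rF)=\dim V(F)+O(|\partial F|).
\end{equation}

Whyte's criterion requires an error of order $|\partial F|$ on every finite set, and convergence along F\o lner sequences would not be enough. We get this error from a one-sided bound, which is a linear version of Shearer's inequality.

\begin{lemma}\label{lem:density}
For every invariant subspace $V\subset k[G]^a$ there is a number $\delta(V)$ such that $\dim V(\Phi_n)/|\Phi_n|\to\delta(V)$ along every F\o lner sequence, and
$$\dim V(F)\leq\delta(V)|F|\quad\text{for every finite }F.$$
\end{lemma}

\begin{proof}
Enumerate a finite set $\Phi=\{x_1,\ldots,x_m\}$. Put $P_i=\{x_1,\ldots,x_i\}$ and $w_i=\dim V(P_i)/V(P_{i-1})$, so that $\sum w_i=\dim V(\Phi)$. For $E\subset\Phi$ the space $V(E\cap P_i)/V(E\cap P_{i-1})$ embeds in $V(P_i)/V(P_{i-1})$, and it vanishes if $x_i\notin E$. Therefore
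$$\dim V(E)\leq\sum_{x_i\in E}w_i.$$

Fix a nonempty finite set $F$, which we translate to contain $1$. Sum this inequality for $E=gF$ over all $g$ with $gF\subset\Phi$. Each $x_i$ lies in $gF$ for at most $|F|$ values of $g$, so
$$|\{g : gF\subset\Phi\}|\cdot\dim V(F)\leq|F|\dim V(\Phi).$$
When $\Phi$ runs through a F\o lner sequence the first factor is asymptotic to $|\Phi|$. Hence $\dim V(F)/|F|\leq\liminf_n\dim V(\Phi_n)/|\Phi_n|$. Both claims follow with $\delta(V)=\sup_F\dim V(F)/|F|$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $T:k[G]^a\to k[G]^c$ be an equivariant linear map with kernel $U$ and image $V$. Then $\delta(U)+\delta(V)=a$, and for finite $F$
$$\dim U(F)=\delta(U)|F|+O(|\partial F|),\qquad \dim V(F)=\delta(V)|F|+O(|\partial F|).$$
\end{lemma}

\begin{proof}
There is an $r$ such that the support of $Tu$ always lies in the $r$-neighborhood of the support of $u$. Applying $T$ to the functions supported in $F$ gives
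$$a|F|-\dim U(F)\leq\dim V(N_rF).$$

Conversely, suppose that $Tu$ is supported in $F$. Write $u=u_1+u_2$, where $u_1$ is supported in $N_rF$ and $u_2$ is supported outside it. Then $Tu_2$ vanishes on $F$. It also equals $Tu-Tu_1$, so it is supported in $N_{2r}F\setminus F$. Thus
$$\dim V(F)\leq a|N_rF|-\dim U(N_rF)+c\,|N_{2r}F\setminus F|.$$

Together with \eqref{eq:nbhd}, the two inequalities give
$$\dim U(F)+\dim V(F)=a|F|+O(|\partial F|).$$
A F\o lner sequence now shows that $\delta(U)+\delta(V)=a$. By Lemma \ref{lem:density} the numbers $\delta(U)|F|-\dim U(F)$ and $\delta(V)|F|-\dim V(F)$ are nonnegative. Their sum is $O(|\partial F|)$, so each of them is.
\end{proof}

Identify the $1$-chains of the Cayley graph with $k[G]^S$ by placing each edge at its origin. Then $\cZ$ is the kernel of the boundary map. Let $W_s$ be the finite set of words of length at most $s$ which are trivial in $G$. Then $\cZ_s$ is the image of the equivariant map
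$$T_s:k[G]^{W_s}\to k[G]^S$$
sending $(g,w)$ to the closed path which starts at $g$ and reads $w$.

\begin{definition}
For finite $F\subset G$ let $\beta^G_s(F)$ be the dimension of the image of $\cZ(F)$ in $\cZ/\cZ_s$. The \emph{cycle density} at scale $s$ is $b_G(s)=\delta(\cZ)-\delta(\cZ_s)$.
\end{definition}

The function $b_G$ is nonincreasing. Since $\beta_s^G(F)=\dim\cZ(F)-\dim\cZ_s(F)$, Lemma \ref{lem:rank} gives
\begin{equation}\label{eq:count}
\beta^G_s(F)=b_G(s)|F|+O(|\partial F|).
\end{equation}

\begin{lemma}\label{lem:positive}
If $G$ has cuts, then $b_G(s)>0$ for every $s$ and every field.
\end{lemma}

\begin{proof}
First suppose that $k$ has characteristic zero. Let $\zeta$ be a cochain as in the definition of cuts at scale $s$, and let $\gamma$ be a closed path with $\zeta(\gamma)\neq0$. Let $D$ be a finite set containing $1$, the vertices of $\gamma$, and the origins of the edges in the support of $\zeta$.

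Given $F$, choose a maximal family of disjoint translates $g_iD\subset F$. Every $g$ with $gD\subset F$ lies in some $g_iDD^{-1}$. So the family has at least $(|F|-O(|\partial F|))/|D|^2$ members. The cycles $g_i\gamma$ lie in $\cZ(F)$, the functionals $g_i\zeta$ vanish on $\cZ_s$, and $(g_i\zeta)(g_j\gamma)\neq0$ exactly when $i=j$. These cycles are therefore independent modulo $\cZ_s$. Along a F\o lner sequence, \eqref{eq:count} gives $b_G(s)\geq|D|^{-2}$.

The dimension of the cycle space of a finite graph does not depend on the field, so neither does $\delta(\cZ)$. By Lemma \ref{lem:rank}, $\delta(\cZ_s)$ is the limit of the rank of $T_s$ on the functions supported in $\Phi_n$, divided by $|\Phi_n|$. These are ranks of integer matrices and cannot increase modulo $p$. So the lower bound on $b_G(s)$ holds in every characteristic.
\end{proof}

\section{Cycles and quasi-isometries}\label{sec:qi}

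Let $f:G\to H$ be a quasi-isometry between amenable groups, with coarse inverse $\bar f$. Choose an integer $K\geq3$ such that $f$ and $\bar f$ are $K$-Lipschitz and both compositions move points by at most $K$. We call such a $K$ \emph{admissible} for $f$. Every larger integer is admissible as well.

\subsection{Transporting cycles}
Send each edge of the Cayley graph of $G$ to a geodesic between the images of its endpoints. This defines a chain map $f_\#$, and we define $\bar f_\#$ in the same way. Each of them multiplies the length of a path by at most $K$, and so sends $\cZ_s$ into $\cZ_{Ks}$.

For $x\in G$ choose a path $p_x$ of length at most $K$ from $x$ to $\bar ff(x)$. If $e$ is an edge from $x$ to $y$, then
\begin{equation}\label{eq:square}
e+p_y-\bar f_\#f_\#e-p_x
\end{equation}
is a closed path of length at most $1+2K+K^2\leq2K^2$. When we sum over the edges of a cycle the paths $p_x$ cancel, so
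\begin{equation}\label{eq:homotopy}
z-\bar f_\#f_\#z\in\cZ^G_{2K^2}\qquad\text{for all }z\in\cZ^G.
\end{equation}
Here superscripts indicate the group.

\begin{proposition}\label{prop:interleave}
For $s\geq2K$ and finite $F\subset H$,
\begin{align*}
b_G(Ks)\,|f^{-1}(F)|&\leq b_H(s)\,|F|+O(|\partial F|),\\
b_H(Ks)\,|F|&\leq b_G(s)\,|f^{-1}(F)|+O(|\partial F|).
\end{align*}
\end{proposition}

\begin{proof}
Put $E=f^{-1}(F)$. If $x\in\partial E$, then $f(x)$ lies in $F$ and within $K$ of its complement. The fibers of $f$ have bounded size, so $|\partial E|=O(|\partial F|)$.

Since $Ks\geq2K^2$, equation \eqref{eq:homotopy} shows that the natural map $\cZ^G(E)\to\cZ^G/\cZ^G_{Ks}$ equals the composition
$$\cZ^G(E)\xrightarrow{\ f_\#\ }\cZ^H(N_KF)\longrightarrow\cZ^H/\cZ^H_s\xrightarrow{\ \bar f_\#\ }\cZ^G/\cZ^G_{Ks}.$$
Comparing ranks gives $\beta^G_{Ks}(E)\leq\beta^H_s(N_KF)$. The first inequality now follows from \eqref{eq:count}.

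Apply the first inequality to $\bar f$ and the set $E$:
$$b_H(Ks)\,|\bar f^{-1}(E)|\leq b_G(s)\,|E|+O(|\partial E|).$$
The set $\bar f^{-1}(E)=(f\bar f)^{-1}(F)$ contains every point of $F$ at distance more than $K$ from the complement of $F$. So it has at least $|F|-O(|\partial F|)$ points, and the second inequality follows.
\end{proof}

\subsection{The invariant}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work over a field over which $G$ has gaps. Let $f:G\to H$ be a quasi-isometry. Then $H$ is amenable. Let $K$ be admissible for $f$, and choose $s\geq2K$ with $\cZ^G_s=\cZ^G_{K^2s}$. Then $b_G(s)=b_G(K^2s)$, and this number is positive by Lemma \ref{lem:positive}. Use the first inequality of Proposition \ref{prop:interleave} at scale $Ks$ and the second at scale $s$. Together they give
$$b_G(s)\,|f^{-1}(F)|=b_H(Ks)\,|F|+O(|\partial F|).$$
Thus $f$ is quasi-$\kappa$-to-one, where
\begin{equation}\label{eq:kappa}
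\kappa=\frac{b_H(Ks)}{b_G(s)}.
\end{equation}

For a F\o lner sequence in $H$ we have $\kappa=\lim|f^{-1}(\Phi_n)|/|\Phi_n|$, so $\kappa$ is determined by $f$. It is positive, because $\bar f$ has bounded fibers and sends all but $O(|\partial\Phi_n|)$ points of $\Phi_n$ into $f^{-1}(\Phi_n)$. Any two quasi-isometries $G\to H$ have a common admissible $K$, so by \eqref{eq:kappa} they have the same $\kappa$. Call this number $v(H)$. The identity map shows that $v(G)=1$.

Scaling factors multiply under composition, are inverted by coarse inverses, and are unchanged by bounded perturbations \cite[Section 3]{GT1}. Let $\psi:H_1\to H_2$ be a quasi-isometry and fix a quasi-isometry $f:G\to H_1$. Then $\psi$ is a bounded distance from $(\psi f)\bar f$, so it is quasi-$\kappa$-to-one with $\kappa=v(H_2)/v(H_1)$. If $\psi$ is a bijection, then $\kappa=1$. If $\kappa=1$, then $\psi$ is a bounded distance from a bijection by Whyte's theorem.
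\end{proof}

If $H'$ has index $m$ in $H$, then a choice of right coset representatives gives an $m$-to-one quasi-isometry $H\to H'$. The projection $H'\times\Z/n\to H'$ is $n$-to-one. Hence
\begin{equation}\label{eq:values}
v(H'\times\Z/n)=\frac mn\,v(H),
\end{equation}
which justifies the statements following Theorem \ref{thm:main}.

Without cuts or gaps, the same argument gives a restriction on every amenable group.

\begin{corollary}
If $G$ is amenable and $\mathrm{Sc}(G)\neq\{1\}$, then there are $C,\epsilon>0$ such that $b_G(s)\leq Cs^{-\epsilon}$ for all $s\geq1$ and over every field.
\end{corollary}

\begin{proof}
There is a quasi-$\kappa$-to-one self quasi-isometry with $\kappa>1$. Let $K$ be admissible for it. Along a F\o lner sequence, Proposition \ref{prop:interleave} gives $\kappa\,b_G(Ks)\leq b_G(s)$ for $s\geq2K$. Since $b_G\leq|S|$, iteration gives the claim with $\epsilon=\log\kappa/\log K$.
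\end{proof}

\subsection{The range of the invariant}
Say that $G=F_S/R$ has \emph{virtually free gaps} if for every $L$ there is an $s\geq1$ such that $R_{Ls}=R_s$ and $F_S/R_s$ is virtually free. As before, $s$ may be taken arbitrarily large.

\begin{lemma}\label{lem:euler}
Let $G=F_S/R$ be infinite and amenable. If $\Gamma=F_S/R_s$ is virtually free, then $b_G(s)$ is rational when computed over $\C$.
\end{lemma}

\begin{proof}
We use the von Neumann dimension $\dim_G$; see \cite[Chapters 1 and 6]{L}. Let $V\subset\C[G]^a$ be invariant, with $\ell^2$-closure $\overline V$. The orthogonal projection onto $V(F)$ is dominated by the projection onto $\overline V$. Summing diagonal entries over $F$ gives $\dim V(F)\leq|F|\dim_G\overline V$.

In the setting of Lemma \ref{lem:rank}, it follows that $\delta(U)$ and $\delta(V)$ are at most the von Neumann dimensions of the kernel and of the closed image of $T$ acting on $\ell^2(G)^a$. Both pairs of numbers sum to $a$, so both inequalities are equalities.

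Thus $b_G(s)$ is the first $L^2$-Betti number of the $G$-cover of the presentation complex of $\Gamma=\langle S\mid W_s\rangle$. That is,
$$b_G(s)=\dim_G H_1(\Gamma;\mathcal N(G)),$$
where $\mathcal N(G)$ is the group von Neumann algebra.

The group $\Gamma$ acts cocompactly and without inversions on a tree with finite stabilizers. The chain complex of this tree is a projective resolution of $\C$ over $\C[\Gamma]$. Also $H_0(\Gamma;\mathcal N(G))$ has dimension zero, because $G$ is infinite. Hence
$$b_G(s)=\sum_e\frac1{|G_e|}-\sum_x\frac1{|G_x|}.$$
Here $e$ and $x$ run over representatives of the orbits of edges and vertices, and $G_e$ and $G_x$ are the images in $G$ of their stabilizers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
By Proposition \ref{prop:appendix} below, the groups with virtually free gaps form a dense $G_\delta$ subset of $\cX_n$. Let $G=F_S/R$ be such a group. It is amenable, it has gaps over $\C$, and it has cuts by Proposition \ref{prop:cuts}(2). By Theorem \ref{thm:main}, $v$ is injective on bilipschitz classes. The subgroup $h^{-1}(m\Z)$ has index $m$, so by \eqref{eq:values} every positive rational number is a value of $v$.

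It remains to show that $v(H)$ is rational for every $H=F_{S'}/R'$ quasi-isometric to $G$. Let $K$ be admissible for a quasi-isometry $f:G\to H$. Choose $s\geq2K$ such that $R_s=R_{K^2s}$ and $\Gamma=F_S/R_s$ is virtually free. Put $\Gamma'=F_{S'}/R'_{Ks}$. The Cayley graphs of $\Gamma$ and $\Gamma'$ cover those of $G$ and $H$.

Extend $f$ and $\bar f$ over the edges as above. The map $f$ takes closed paths of length at most $s$ to closed paths of length at most $Ks$, so it lifts to a $K$-Lipschitz map $\Gamma\to\Gamma'$. The map $\bar f$ takes closed paths of length at most $Ks$ to closed paths of length at most $K^2s$, which lift to closed paths in $\Gamma$. So it lifts to a $K$-Lipschitz map $\Gamma'\to\Gamma$.

The paths \eqref{eq:square} and their analogues in $H$ have length at most $2K^2\leq Ks$, so they lift to closed paths in the respective covers. Consequently each composition of the two lifts is within distance $K$ of a deck transformation. Hence $\Gamma'$ is quasi-isometric to $\Gamma$, and so it is virtually free \cite[Chapter 7]{GH}. By Lemma \ref{lem:euler} both $b_G(s)$ and $b_H(Ks)$ are rational, and by \eqref{eq:kappa} so is $v(H)$.
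\end{proof}

\section{Appendix}
We prove the genericity statement used in Theorem \ref{thm:rational}. The idea of approximating a (locally finite)-by-cyclic group by HNN extensions of finite groups comes from the construction of amenable lacunary hyperbolic groups in \cite{OOS}.

\begin{proposition}\label{prop:appendix}
For $n\geq1$ the space $\cX_n$ is a nonempty Polish space, and the groups with virtually free gaps form a dense $G_\delta$ subset of it.
\end{proposition}

\begin{proof}
The space contains $\Z/2\wr\Z$. The existence of $h$ is a closed condition. The conditions that its kernel be locally finite and infinite are $G_\delta$. So $\cX_n$ is Polish. For a fixed integer $L$, the existence of an $s$ with $R_{Ls}=R_s$ and $F_S/R_s$ virtually free is an open condition. It suffices to show that it is dense.

Let $G\in\cX_n$ and $N=\ker h$. Let $N_{[i,j]}$ be the finite group generated by the elements $t^ma_lt^{-m}$ with $i\leq m\leq j$ and $1\leq l\leq n$. For large $r$, let $T$ be the HNN extension of $N_{[0,r]}$ whose stable letter $t$ conjugates $N_{[0,r-1]}$ to $N_{[1,r]}$ as it does in $G$. This is a virtually free marked group which maps onto $G$. A relator of $G$ of length at most $r$ is conjugate in $F_S$ to a word in the elements $t^ma_lt^{-m}$ with $0\leq m\leq r$, so it holds in $T$. Thus $T$ is close to $G$. Choose $s\geq r$ so that $T$ is presented by relators of length at most $s$.

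Since $T$ is virtually free and residually finite, it has a free normal subgroup $W$ of finite index which contains no nontrivial element of length at most $Ls$. Let $\widetilde N$ be the kernel of $T\to\Z$ and put $M=W\cap\widetilde N$. The group $\widetilde N$ maps onto the infinite locally finite group $N$, so it is not finitely generated. Its finite index subgroup $M$ is therefore free of infinite rank.

Set $G'=T/M^2$. The kernel of $G'\to\Z$ contains the infinite elementary abelian group $M/M^2$ with finite index, so $G'\in\cX_n$. Since $M^2\subset W$, the groups $G'$ and $T$ have the same relators of length at most $Ls$. Hence $G'$ is close to $G$, and for $G'$ we have $R_{Ls}=R_s$ and $F_S/R_s=T$.
\end{proof}

\begin{thebibliography}{OOS}

\bibitem[BW]{BW} J. Block and S. Weinberger, \emph{Aperiodic tilings, positive scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. 5 (1992), 907--918.

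\bibitem[Bo]{Bo} B. H. Bowditch, \emph{Continuously many quasi-isometry classes of $2$-generator groups}, Comment. Math. Helv. 73 (1998), 232--236.

\bibitem[Bu]{Bu} D. Burago, \emph{Quasi-isometric lattices that are not bi-Lipschitz equivalent}, arXiv:2611.39122.

\bibitem[BK]{BK} D. Burago and B. Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. 8 (1998), 273--282.

\bibitem[CL]{CL} Y. Cornulier and A. Le Boudec, \emph{Densely related groups}, Ann. Fac. Sci. Toulouse Math. (6) 28 (2019).

\bibitem[Du]{Du} V. Dumoncel, \emph{Analytic, geometric and measured aspects of lamplighter-like groups}, arXiv:2609.33756.

\bibitem[Dy]{Dy} T. Dymarz, \emph{Bilipschitz equivalence is not equivalent to quasi-isometric equivalence for finitely generated groups}, Duke Math. J. 154 (2010), 509--526.

\bibitem[DPT]{DPT} T. Dymarz, I. Peng and J. Taback, \emph{Bilipschitz versus quasi-isometric equivalence for higher rank lamplighter groups}, arXiv preprint, July 2014.

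\bibitem[E]{E} G. Elek, \emph{On the analytic zero divisor conjecture of Linnell}, Bull. London Math. Soc. 35 (2003), 236--238.

\bibitem[GT1]{GT1} A. Genevois and R. Tessera, \emph{Measure-scaling quasi-isometries}, Geom. Dedicata 216 (2022); arXiv:2105.04883.

\bibitem[GT2]{GT2} A. Genevois and R. Tessera, \emph{Asymptotic geometry of lamplighters over one-ended groups}, Invent. Math. 238 (2024); arXiv:2105.04878.

\bibitem[GH]{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem[G]{G} R. I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984), 939--985.

\bibitem[L]{L} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Ergeb. Math. Grenzgeb. (3) 44, Springer, 2002.

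\bibitem[M]{M} C. T. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. 8 (1998), 304--314.

\bibitem[OOS]{OOS} A. Yu. Olshanskii, D. V. Osin and M. V. Sapir, \emph{Lacunary hyperbolic groups}, Geom. Topol. 13 (2009), 2051--2140.

\bibitem[W]{W} K. Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. 99 (1999), 93--112.

\end{thebibliography}

\end{document}
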